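\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Maximum shattering beyond $2^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,k,d)$ be the largest number of $d$-element subsets of $[n]$ shattered by a family of at most $k$ sets, and let $c=\prod_{i\ge1}(1-2^{-i})\approx0.289$. Alon, Sivashankar, and Zhu proved that $f(n,k,d)=(c+o(1))\binom nd$ when $2^d\le k\le(1+o(1))2^d$ and both $d$ and $n-d$ tend to infinity. We show that this holds throughout the range $2^d\le k\le(1+\eps)2^d$, for an absolute constant $\eps>0$, and we determine $f(n,k,d)$ exactly in this range whenever $2^d-1$ divides $n$. The same authors conjectured that the limiting proportion of shattered sets is an explicit step function of $b=k/2^d$ on $[1,2)$. We prove that this proportion jumps at $b=3/2$ and tends to $2c$ as $b$ increases to $2$, as their conjecture predicts.
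\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq[n]=\{1,\ldots,n\}$ is \emph{shattered} by a family $\FF\subseteq2^{[n]}$ if each subset of $A$ has the form $F\cap A$ with $F\in\FF$. The Sauer--Perles--Shelah lemma \cite{Sa,She} and its refinement by Pajor \cite{Paj} say that a large family must shatter many sets. This paper is about how many sets a small family can shatter. Write $f(n,k,d)$ for the largest number of $d$-element subsets of $[n]$ shattered by a family of at most $k$ sets. It takes $2^d$ sets to shatter even one of them, and Das and M\'esz\'aros found that $2^d$ sets already suffice to shatter a constant proportion. Put
\[
c_d=\prod_{i=0}^{d-1}\frac{2^d-2^i}{2^d-1}\qquad\text{and}\qquad c=\lim_{d\to\infty}c_d=\prod_{i=1}^\infty(1-2^{-i})=0.2887\ldots.
\]

\begin{thm}[\cite{DM}]\label{thm:dm}
If $n\ge d\ge1$, then $c_d\binom nd\le f(n,2^d,d)\le c_dn^d/d!$. The upper bound is attained when $2^d-1$ divides $n$.
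\end{thm}

Alon, Sivashankar, and Zhu \cite{ASZ} studied larger $k$. They showed that for each $b\ge1$ there is a constant $\gamma_\infty(b)$ such that
\begin{equation}\label{eq:gamma}
f(n,k,d)=(\gamma_\infty(b)+o(1))\binom nd\qquad\text{if }d,\,n-d\to\infty\text{ and }b2^d\le k\le(b+o(1))2^d.
\end{equation}
Their main theorem evaluates this constant at $b=1$.

\begin{thm}[\cite{ASZ}]\label{thm:asz}
If $d$ and $n-d$ tend to infinity and $2^d\le k\le(1+o(1))2^d$, then $f(n,k,d)=(1+o(1))c\binom nd$.
\end{thm}

They also proposed the following formula, and proved its lower bound by a linear-algebraic construction.

\begin{conj}[\cite{ASZ}]\label{conj}
If $r\ge0$ is an integer and $2-2^{-r}\le b<2-2^{-r-1}$, then $\gamma_\infty(b)=(2-2^{-r})c$.
\end{conj}

To our knowledge, $\gamma_\infty(b)$ has not been determined for any $b>1$. The upper bounds in \cite{ASZ} come from reducing either to Theorem~\ref{thm:dm} or to the case $d=2$, which is governed by a theorem of Kleitman and Spencer \cite{KS}. They exceed $c$ for every $b>1$.

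Our main result is that a constant proportion of additional sets gains nothing. It extends both of the theorems above.

\begin{thm}\label{thm:main}
There is an absolute constant $\eps>0$ such that, whenever $n\ge d\ge1$ and $2^d\le k\le(1+\eps)2^d$,
\[
c_d\binom nd\le f(n,k,d)\le\frac{c_dn^d}{d!},
\]
with equality on the right if $2^d-1$ divides $n$. If $d$ and $n-d$ tend to infinity, then $f(n,k,d)=(1+o(1))c\binom nd$ throughout this range of $k$.
\end{thm}

Thus Conjecture~\ref{conj} holds on $[1,1+\eps]$. The constant $\eps$ given by the proof is very small, and we have not computed it. We do not prove the conjecture on the rest of $[1,2)$, but a different argument gives bounds there.

\begin{thm}\label{thm:upper}
For $1\le b<2$ we have $\gamma_\infty(b)\le\frac12b(4-b)c$. For $1\le b<\frac32$ we also have
\[
\gamma_\infty(b)\le\frac12\prod_{i=1}^\infty\Bigl(1-\frac1{3\cdot2^i}\Bigr)<0.352.
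\]
\end{thm}

For comparison, the bounds of \cite{ASZ} just below $b=\frac32$ and just below $b=2$ are $\frac34$ and $\frac{14}{15}$. Since $\gamma_\infty(2-2^{-r})\ge(2-2^{-r})c$ and $\frac32c>0.433$, Theorem~\ref{thm:upper} confirms two further predictions of the conjecture.

\begin{cor}
The function $\gamma_\infty$ is discontinuous at $\frac32$, and $\lim_{b\to2^-}\gamma_\infty(b)=2c$.
\end{cor}

\subsection*{Outline}
Section~\ref{sec:setup} restates the problem in terms of random columns. Section~\ref{sec:k2d} collects the facts we need about $k=2^d$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, by an induction showing that every nearly optimal family is close to an affine space over $\F_2$. Section~\ref{sec:upper}, which is independent of the two sections before it, proves Theorem~\ref{thm:upper}. Section~\ref{sec:final} contains concluding remarks, including a counterexample to the version of Conjecture~\ref{conj} for fixed $d$ that was suggested in \cite{ASZ}.

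\section{Random Columns}\label{sec:setup}

We use the Lagrangian framework of \cite{DM,ASZ} in probabilistic language. Think of a finite set $X$ as indexing the members of a family, so that each element of the ground set gives a function on $X$.

\begin{defn}
A \emph{column} on $X$ is a function $g\colon X\to\F_2$. A tuple of $r$ columns is regarded as a map $X\to\F_2^r$, and its \emph{fibers} are the $2^r$ preimages of points, which may be empty. For a probability distribution $\mu$ on columns, $P_d(X,\mu)$ is the probability that $d$ independent samples from $\mu$ form a surjective map. We let $c(k,d)$ be the maximum of $P_d(X,\mu)$ over all $\mu$, where $|X|=k$.
\end{defn}

This is the quantity called $c(k,d)$ in \cite{ASZ}. It is weakly increasing in $k$, and Theorem~\ref{thm:dm} gives $c(2^d,d)=c_d$ by the following result.

\begin{lem}[{\cite[Section 2]{ASZ}}]\label{lem:asz}
For $n\ge d$ and $k\ge2^d$ we have $c(k,d)\binom nd\le f(n,k,d)\le c(k,d)n^d/d!$. For $b\ge1$, the sequence $c(\lfloor b2^d\rfloor,d)$ decreases weakly to the constant $\gamma_\infty(b)$ in \eqref{eq:gamma}.
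\end{lem}

We have $c_d/c_{d-1}=(1-\frac1{2^d-1})^{d-1}$, and therefore
\begin{equation}\label{eq:cd}
0\le c_{d-1}-c_d\le d2^{-d}\qquad\text{and}\qquad c_d=c+O(d2^{-d}).
\end{equation}

When $X$ and $\mu$ are understood we abbreviate $P_d(X,\mu)$ to $P_d$, and we write $P_d(g)$ for the probability that $g$ and $d-1$ samples from $\mu$ form a surjective map. Thus $P_d=\E\,P_d(g)$ for $g$ drawn from $\mu$. If $\mu$ maximizes $P_d$, then by Lagrange multipliers
\begin{equation}\label{eq:lagrange}
P_d(g)=P_d\qquad\text{for every $g$ in the support of $\mu$.}
\end{equation}

We will often condition on the first $r$ columns. If $A$ is any one of their fibers, then the conditional probability of surjectivity is at most $P_{d-r}(A,\mu)$, where the remaining columns are restricted to $A$. The smallest fiber has at most $|X|/2^r$ elements.

With $d$ fixed, call an $r$-tuple of columns \emph{feasible} if each of its fibers has at least $2^{d-r}$ elements. Every subtuple of a surjective $d$-tuple is feasible. For $d\ge2$ and a column $g$, put
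\[
u(g)=\mu\{g':(g,g')\text{ is feasible}\}.
\]
If $u(g)>0$, let $X_g$ be the smaller fiber of $g$, with ties broken arbitrarily. Let $\mu_g$ be the law of the restriction of $g'$ to $X_g$, where $g'$ is drawn from $\mu$ conditioned on $(g,g')$ being feasible. Then
\begin{equation}\label{eq:child}
P_d(g)\le u(g)^{d-1}P_{d-1}(X_g,\mu_g).
\end{equation}
If $u(g)=0$, then $P_d(g)=0$.

\section{The Case \texorpdfstring{$k=2^d$}{k = 2\textasciicircum d}}\label{sec:k2d}

\subsection{Extremal distributions}
Suppose $|X|=2^d$ with $d\ge2$, and associate to a column $g$ the vector $(-1)^g\in\mathbb R^X$. A pair of columns is feasible exactly when the two vectors are orthogonal to each other and to the all-ones vector. Hence at most $2^d-1$ columns can be pairwise feasible. The next lemma is the main step in the second proof of Theorem~\ref{thm:dm} in \cite{ASZ}.

\begin{lem}[{\cite[Section 4.2]{ASZ}}]\label{lem:turan}
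If $|X|=2^d$ with $d\ge2$, then $\E\,u(g)^{d-1}\le c_d/c_{d-1}$.
\end{lem}

\begin{proof}
By continuity we may assume that $\mu$ is uniform on a finite multiset of columns. Let $w=2^d-1$. The graph of feasible pairs has no clique of size $w+1$. By a theorem of Erd\H{o}s \cite{Er}, its degree sequence is dominated term by term by that of a complete $w$-partite graph on the same vertices. Hence $\E\,u(g)^{d-1}\le\sum_{i=1}^wp_i(1-p_i)^{d-1}$ for some probability vector $(p_i)$. This sum is at most $(1-1/w)^{d-1}$, by an inequality from \cite{DM,Al}.
\end{proof}

To start our induction we also need to know the case of equality.

\begin{lem}\label{lem:unique}
If $|X|=2^d$ and $P_d(X,\mu)=c_d$, then $X$ can be identified with $\F_2^d$ so that $\mu$ gives mass $1/(2^d-1)$ to the pair $\{\ell,\ell+1\}$ for each nonzero linear functional $\ell$.
\end{lem}

\begin{proof}
In this proof we do not distinguish a column $g$ from its complement $g+1$. The case $d=1$ is clear, so let $d\ge2$ and $w=2^d-1$. By \eqref{eq:lagrange} and \eqref{eq:child}, every $g$ in the support satisfies $c_d\le u(g)^{d-1}c_{d-1}$, that is, $u(g)\ge1-1/w$. So for any $w-1$ columns in the support, the columns that are feasible with all of them have total mass at least $1/w$. We can therefore greedily find pairwise feasible $g_1,\ldots,g_w$ in the support. Together with the all-ones vector, their vectors form an orthogonal basis of $\mathbb R^X$. The only column feasible with every $g_j$, $j\ne i$, is thus $g_i$, which must have mass at least $1/w$. It follows that $\mu$ is uniform on $g_1,\ldots,g_w$.

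Fix $g=g_i$. Now $u(g)=1-1/w$, so \eqref{eq:child} forces $P_{d-1}(X_g,\mu_g)=c_{d-1}$. By induction, each column in the support of $\mu_g$ has mass $2/(w-1)$. Hence for each $g'\ne g$ in the support there is a second column $g''$ in the support that agrees with $g'$ on $X_g$. By orthogonality they disagree everywhere else, so $g''=g+g'$. Thus the $g_i$, their complements, and the two constants form a vector space of dimension $d+1$, whose nonconstant elements take each value equally often. Any $d$ elements that form a basis together with the constant $1$ give the required bijection $X\to\F_2^d$.
\end{proof}

\subsection{Nearly extremal linear distributions}
A tuple of $j$ linear functionals on $\F_2^j$ is surjective exactly when it is linearly independent. Since $c(2^j,j)=c_j$, independent samples from any distribution on functionals have this property with probability at most $c_j$. (See also \cite{Al,EIL} for this special case.) We now show that if the probability is exponentially close to its maximum, then the kernel of all but one of the samples is well spread.

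\begin{lem}\label{lem:kernel}
Let $V=\F_2^d$, and let $\tau$ be a distribution on $V^*$ such that $d$ samples from $\tau$ are linearly independent with probability at least $c-d^52^{-d}$. Then the following hold as $d\to\infty$, uniformly in $\tau$ and $S$.
\begin{enumerate}
\item[(i)] $\sum_\ell\tau(\ell)^2=O(d^52^{-d})$.
\item[(ii)] For every $S\subseteq V$, the probability that the common kernel of $d-1$ samples is $\{0,v\}$ for some nonzero $v\in S$ is at most $2c|S|/2^d+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi=\sum_\ell\tau(\ell)^2$. The first two samples must be distinct, and the others must be linearly independent on their common kernel. Hence $(1-\chi)c_{d-2}\ge c-d^52^{-d}$, and (i) follows from \eqref{eq:cd}.

For $v\ne0$, let $w(v)$ be the probability that the common kernel of $d-1$ samples is $\{0,v\}$, and let $\beta(v)=\E(-1)^{\ell(v)}$. Conditioned on vanishing at $v$, the samples are independent and identically distributed functionals on $V/\{0,v\}$, so
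\[
w(v)\le c_{d-1}\Bigl(\frac{1+\beta(v)}2\Bigr)^{d-1}.
\]
If $\beta(v)\le d^{-2}$, this is at most $(2c+o(1))2^{-d}$. It remains to show that the other vectors contribute $o(1)$ in total.

By Parseval's identity $\sum_v\beta(v)^2=2^d\chi=O(d^5)$, so only $O(d^9)$ vectors have $\beta(v)>d^{-2}$. Those among them with $\beta(v)\le1-d^{-1/2}$ contribute $O(d^9)(1-\frac12d^{-1/2})^{d-1}=o(1)$.

Finally, let $j=\lfloor d^{1/4}\rfloor$, and let $q$ be the probability that the first $d-j$ samples all vanish at some nonzero $v$ with $\beta(v)>1-d^{-1/2}$. The remaining vectors contribute at most $q$. On this event, $d$ samples can be linearly independent only if one of the last $j$ is nonzero at $v$, which has probability at most $jd^{-1/2}$. Off this event, their conditional probability of being linearly independent is at most $c_j$. Thus $c-o(1)\le(1-q)c_j+jd^{-1/2}$. Since $c_j=c+o(1)$, we get $q=o(1)$.
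\end{proof}

\section{The Case \texorpdfstring{$k\le(1+\eps)2^d$}{k at most (1 + epsilon) 2\textasciicircum d}}\label{sec:main}

Once $|X|>2^d$, feasible pairs need not be orthogonal, and the proof of Lemma~\ref{lem:turan} breaks down. We instead prove the bound together with a structural statement, in the spirit of the stability method of Simonovits \cite{Sim}.

\begin{defn}
A \emph{core} of dimension $d$ in $X$ is a subset $Y\subseteq X$ with an injection $\iota\colon Y\to\F_2^d$. Its \emph{density} is $|Y|/2^d$. A column is \emph{affine} on the core if its restriction to $Y$ is an affine function of $\iota$. The \emph{error} of the core is the $\mu$-measure of the columns that are not affine on it.
\end{defn}

\begin{prop}\label{prop:main}
There are constants $d_0$ and $\theta,\eps>0$ such that the following hold whenever $|X|\le(1+\eps)2^d$ and $\mu$ is a distribution on the columns on $X$.
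\begin{enumerate}
\item[(i)] $P_d(X,\mu)\le c_d$.
\item[(ii)] If $d\ge d_0$ and $P_d(X,\mu)\ge c_d-\theta d^22^{-d}$, then $X$ has a core of dimension $d$ with density at least $1-10^{-4}$ and error at most $d^32^{-d}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (i) and monotonicity, $c(k,d)=c_d$ for $2^d\le k\le(1+\eps)2^d$. The two inequalities follow from Lemma~\ref{lem:asz}, and the case of equality follows from Theorem~\ref{thm:dm}, as $f$ is weakly increasing in $k$. Also $\gamma_\infty(1)=\gamma_\infty(1+\eps)=c$. The last statement follows from monotonicity and \eqref{eq:gamma}, applied with $k=2^d$ and $k=\lceil(1+\eps)2^d\rceil$.
\end{proof}

We prove Proposition~\ref{prop:main} by induction on $d$. The inductive step has two parts. We first glue cores of dimension $d-1$ into a core of dimension $d$ with worse density and error, and we then repair this core to recover the original constants.

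\subsection{Constants and the base case}\label{sec:base}
We will take $\theta\le1$ and $\eps\le10^{-7}$. All asymptotic estimates in this section are for $d\to\infty$, and they are uniform in $X$, $\mu$, $\theta$, and $\eps$. First fix $d_0\ge20$ so large that the inequalities derived from these estimates hold for all $d\ge d_0$.

Next suppose that $|X|=2^{d_0}$. Consider the distributions $\mu$ for which every bijection $X\to\F_2^{d_0}$ gives a core with error at least $d_0^32^{-d_0}$. They form a compact set, on which $P_{d_0}<c_{d_0}$ by Lemma~\ref{lem:unique}. Hence we can choose $\theta\in(0,1]$ so that (ii) holds when $d=d_0$ and $|X|=2^{d_0}$.

Finally, choose $\eps\le10^{-7}$ so that $\eps2^d<1$ for all $d\le\max(d_0,10/\theta)$. Then Proposition~\ref{prop:main} holds for $d\le d_0$. Moreover, if $2^d<|X|\le(1+\eps)2^d$, then $d>10/\theta$, and so
\begin{equation}\label{eq:slack}
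d2^{-d}\le\tfrac1{10}\theta d^22^{-d}.
\end{equation}

\subsection{Gluing cores}

\begin{lem}\label{lem:glue}
Let $d>d_0$, and assume Proposition~\ref{prop:main} in all smaller dimensions. If $|X|\le(1+\eps)2^d$ and $P_d\ge c_d-\theta d^22^{-d}$, then $X$ has a core of dimension $d$ with density at least $0.99$ and error at most $30d^32^{-d}$.
\end{lem}

\begin{proof}
Write $\Delta_d=\theta d^22^{-d}$. When $u(g)>0$, put $D(g)=c_{d-1}-P_{d-1}(X_g,\mu_g)$, which is nonnegative by induction. Otherwise put $D(g)=0$. Averaging \eqref{eq:child} gives
\begin{equation}\label{eq:avg}
\E\bigl[u(g)^{d-1}D(g)\bigr]\le c_{d-1}\E\,u(g)^{d-1}-P_d.
\end{equation}
If $|X|=2^d$, the right side is at most $\Delta_d$ by Lemma~\ref{lem:turan}. If $|X|>2^d$, it is at most $c_{d-1}-P_d\le1.1\Delta_d$ by \eqref{eq:cd} and \eqref{eq:slack}. Since the left side of \eqref{eq:avg} is nonnegative, we also have
\[
\E[1-u(g)]\le\E[1-u(g)^{d-1}]\le1-P_d/c_{d-1}=O(d^22^{-d}).
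\]
Call $g$ \emph{good} if $u(g)\ge1-d^32^{-d}$ and $D(g)\le\Delta_{d-1}$. The first condition fails with probability $o(1)$, and it implies $u(g)^{d-1}=1-o(1)$. As $\Delta_{d-1}=(2-o(1))\Delta_d$, Markov's inequality shows that $g$ is good with probability at least $0.45-o(1)\ge0.4$.

By induction, $P_d$ is at most $c_{d-10}$ times the probability that the first ten samples are feasible. So ten samples are feasible with probability $1-o(1)$, and there is a feasible tuple $(g_1,\ldots,g_{10})$ of good columns. Put $X_i=X_{g_i}$. By (ii) in dimension $d-1$, each $X_i$ has a core $Y_i$ of dimension $d-1$ and density at least $1-10^{-4}$, with error at most $(d-1)^32^{1-d}$ under $\mu_{g_i}$. Let $\LL$ be the set of columns on $X$ that are affine on every $Y_i$. Then
\[
1-\mu(\LL)\le10\bigl(d^32^{-d}+(d-1)^32^{1-d}\bigr)\le30d^32^{-d}.
\]

Define $\phi\colon X\to\F_2^{\LL}$ by $\phi(x)=(g(x))_{g\in\LL}$. The affine span $E_i$ of $\phi(Y_i)$ has dimension at most $d-1$. Since $P_d>d(1-\mu(\LL))$, some $d$ members of $\LL$ form a surjective map, so $|\phi(X)|\ge2^d$. The set $W=\bigcup_i(X_i\setminus Y_i)$ has at most $10(\eps+10^{-4})2^{d-1}$ elements. Therefore
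\begin{equation}\label{eq:image}
|\phi(Z\setminus W)|\ge2^d-|X\setminus Z|-|W|\ge|Z|-10^{-3}2^d\qquad\text{for all }Z\subseteq X.
\end{equation}

By feasibility, $|X_1\cap X_2|\ge2^{d-2}$. So \eqref{eq:image} gives $|E_1\cap E_2|>2^{d-3}$, and $E_1\cap E_2$ has dimension at least $d-2$. The affine span $E$ of $E_1\cup E_2$ thus has dimension at most $d$. For $i\ge3$, feasibility gives $|X_i\cap(X_1\cup X_2)|\ge\frac382^d$. So \eqref{eq:image} gives $|E_i\cap E|>2^{d-2}$, which forces $E_i\subseteq E$.

Finally, $|\bigcup_iX_i|\ge(1-2^{-10})2^d$, so by \eqref{eq:image} there is a set $Y\subseteq\bigcup_iY_i$ of size at least $0.99\cdot2^d$ on which $\phi$ is injective. In particular $\dim E=d$. Identifying $E$ with $\F_2^d$ makes $Y$ a core. Every $g\in\LL$ is a coordinate of $\phi$, and so is affine on it.
\end{proof}

\subsection{Repairing a core}
Suppose that $|X|\le(1+10^{-7})2^d$ and that $Y$ is a core of dimension $d$ and density at least $0.99$. We identify $Y$ with its image in $V=\F_2^d$. A column $g$ that is affine on $Y$ agrees there with a unique affine function $\bar g$ on $V$, whose linear part we call $\ell_g$.

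\begin{lem}\label{lem:indep}
In this setting, if $g_1,\ldots,g_r$ are affine on $Y$ and form a feasible tuple, then $\ell_{g_1},\ldots,\ell_{g_r}$ are linearly independent.
\end{lem}

\begin{proof}
Otherwise $Y$ meets at most half of the $2^r$ fibers. The other fibers contain at least $2^{d-1}$ points, which is more than $|X\setminus Y|$.
\end{proof}

The next lemma does not use the induction hypothesis. Its proof borrows from linearity testing, both the idea of correcting a point from its neighbors \cite{BLR} and the use of Fourier analysis \cite{BCHKS}.

\begin{lem}\label{lem:repair}
Let $d>d_0$, $|X|\le(1+10^{-7})2^d$, and $P_d\ge c_d-d^22^{-d}$. Suppose that $X$ has a core $Y$ of dimension $d$ with density at least $0.99$ and error at most $30d^32^{-d}$. Then $X$ has a core of dimension $d$ and density at least $1-10^{-4}$ on which every column $g$ with $P_d(g)\ge0.27$ is affine.
\end{lem}

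\begin{proof}
Let $\LL$ be the set of columns affine on $Y$. Set $\ell_g=0$ for $g\notin\LL$, and let $\tau$ be the law of $\ell_g$. With probability at least $c_d-31d^42^{-d}$, a tuple of $d$ samples from $\mu$ is surjective and lies in $\LL$. Its linear parts are then linearly independent by Lemma~\ref{lem:indep}. Hence Lemma~\ref{lem:kernel} applies to $\tau$. Since linear independence has probability at most $c_d$, we also get
\begin{equation}\label{eq:rare}
\PP\bigl[\ell_{g_1},\ldots,\ell_{g_d}\text{ are linearly independent but }(g_1,\ldots,g_d)\text{ is not surjective}\bigr]\le d^52^{-d}.
\end{equation}

Call a tuple $G$ of $d-1$ columns \emph{regular} if it is feasible and its members lie in $\LL$. By Lemma~\ref{lem:indep}, the common kernel of its linear parts contains a unique nonzero vector $v_G$. By Lemma~\ref{lem:kernel}(ii), a random $G$ satisfies
\begin{equation}\label{eq:spread}
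\PP[G\text{ is regular and }v_G\in S]\le0.578\,|S|/2^d+o(1)\qquad\text{for all }S\subseteq V.
\end{equation}
For regular $G$ and $z\in V$, consider the fiber
\[
A_G(z)=\{x\in X:g(x)=\bar g(z)\text{ for all $g$ in $G$}\}.
\]
It contains whichever of $z$ and $z+v_G$ lie in $Y$. Each of the $2^{d-1}$ fibers has at least two elements and arises from two values of $z$. Hence $|A_G(z)|=2$ for all but at most $2\cdot10^{-7}2^d$ values of $z$. If $(G,g)$ is surjective, then $g$ takes both values on every fiber of $G$.

Call $z\in V$ \emph{clean} if $\PP[G\text{ is regular and }|A_G(z)|>2]\le0.01$. By Markov's inequality, at least $(1-10^{-4})2^d$ points are clean. The new core will have one point for each of them.

\medskip\noindent\emph{Step 1: for every clean $z$ there is a point $x_z\in X$ such that}
\begin{equation}\label{eq:rep}
\mu\{g\in\LL:g(x_z)\ne\bar g(z)\}\le2^{-d/5}.
\end{equation}
Fix $z$. Say that a regular $G$ is \emph{suitable} if $|A_G(z)|=2$, $z+v_G\in Y$, and
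\[
\mu\{g\in\LL:\ell_g(v_G)=1\text{ and }(G,g)\text{ is not surjective}\}\le2^{-d/2}.
\]
The probabilities that a random $G$ is regular and violates these three conditions are at most $0.01$, $0.006$, and $d^52^{-d/2}$. This follows from cleanness, \eqref{eq:spread}, and \eqref{eq:rare}, respectively. So $G$ is regular but not suitable with probability at most $0.02$.

Now sample $g_1,\ldots,g_d$, and let $G_i$ be the tuple obtained by omitting $g_i$. With probability at least $0.28$, the whole tuple is surjective and lies in $\LL$. In that case every $G_i$ is regular, and the vectors $v_i=v_{G_i}$ form the basis dual to $\ell_{g_1},\ldots,\ell_{g_d}$. The probability that more than $d/2$ of the $G_i$ are regular but not suitable is at most $0.04$. We can therefore fix a surjective tuple in $\LL$ for which the set $I$ of indices $i$ with $G_i$ suitable has size at least $d/2$.

By surjectivity, there is $x_z\in X$ with $g_i(x_z)=\bar g_i(z)$ for all $i$. For $i\in I$, the points $x_z$ and $z+v_i$ lie in $A_{G_i}(z)$, and they are distinct because $g_i$ separates them. So they make up this fiber. Hence, apart from a set of measure $2^{-d/2}$, every $g\in\LL$ with $\ell_g(v_i)=1$ satisfies
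\[
g(x_z)=\bar g(z+v_i)+1=\bar g(z).
\]
At most $2^{d/2}$ functionals vanish at $v_i$ for all $i\in I$. By Lemma~\ref{lem:kernel}(i) and the Cauchy--Schwarz inequality, their $\tau$-measure is $O(d^32^{-d/4})$. The left side of \eqref{eq:rep} is thus at most $d2^{-d/2}+O(d^32^{-d/4})\le2^{-d/5}$, as claimed.

The points $x_z$ are distinct. Indeed, if $x_z=x_{z'}$ with $z\ne z'$, then $\tau\{\ell:\ell(z+z')=1\}\le2\cdot2^{-d/5}$, and $d$ samples from $\tau$ would be linearly independent with probability $o(1)$. So the points $x_z$, with the injection $x_z\mapsto z$, form a core of the required density.

\medskip\noindent\emph{Step 2: every $g$ with $P_d(g)\ge0.27$ is affine on the new core.}
Fix such a $g$. Let $\mathcal E$ be the event that the members of a random $G$ lie in $\LL$ and $(G,g)$ is surjective. Then $\PP[\mathcal E]\ge0.27-o(1)$, and $G$ is regular on $\mathcal E$. Extend the restriction of $g$ to $Y$ arbitrarily to a function $h\colon V\to\F_2$, and let
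\[
S=\{v\in V:h(z+v)=h(z)\text{ for at most $0.021\cdot2^d$ values of $z$}\}.
\]
On $\mathcal E$ we have $h(z+v_G)\ne h(z)$ whenever $z,z+v_G\in Y$ and $|A_G(z)|=2$, so $v_G\in S$. By \eqref{eq:spread}, this gives $|S|\ge0.46\cdot2^d$.

For $\xi\in V^*$, let $a_\xi=(\E_z(-1)^{h(z)+\xi(z)})^2$, where $z$ is uniform in $V$. Then $\sum_\xi a_\xi=1$, and
\begin{equation}\label{eq:fourier}
\sum_{\xi:\,\xi(v)=0}a_\xi=\PP_z[h(z+v)=h(z)]\le0.021\qquad\text{for }v\in S.
\end{equation}
Two distinct functionals both equal $1$ on at most $2^d/4<\frac35|S|$ points. So every functional, with at most one exception, vanishes on more than a fifth of $S$. Averaging \eqref{eq:fourier} over $S$ now shows that some $\xi$ has $a_\xi\ge1-5\cdot0.021=0.895$. By \eqref{eq:fourier} again, $\xi(v)=1$ for all $v\in S$. Also, $h$ agrees with one of the two affine functions $\xi$ and $\xi+1$, call it $\alpha$, on at least $0.97\cdot2^d$ points. Thus the set $Y'=\{y\in Y:g(y)=\alpha(y)\}$ has at least $0.96\cdot2^d$ elements.

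Let $z$ be clean. We claim that some outcome in $\mathcal E$ satisfies
\[
|A_G(z)|=2,\qquad z+v_G\in Y'\setminus\{x_z\},\qquad\text{and}\qquad x_z\in A_G(z).
\]
Indeed, the probabilities that $G$ is regular and violates these conditions are at most $0.01$, $0.03$, and $d2^{-d/5}$, by cleanness, \eqref{eq:spread}, and \eqref{eq:rep}. Their sum is less than $\PP[\mathcal E]$. For such an outcome, $A_G(z)=\{x_z,z+v_G\}$ and $v_G\in S$, so
\[
g(x_z)=\alpha(z+v_G)+1=\alpha(z).
\]
As $z$ was an arbitrary clean point, $g$ is affine on the new core.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Section~\ref{sec:base}, we may assume that $d>d_0$, that the proposition holds in all smaller dimensions, and that $|X|\ge2^d$. Suppose $P_d\ge c_d-\theta d^22^{-d}$. Lemmas~\ref{lem:glue} and~\ref{lem:repair} give a core of density at least $1-10^{-4}$ on which every $g$ with $P_d(g)\ge0.27$ is affine.

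By induction, $c_{d-1}-P_d(g)$ is nonnegative for all $g$. Its mean is at most $2d^22^{-d}$ by \eqref{eq:cd}, and it exceeds $0.018$ whenever $P_d(g)<0.27$. So the error of the core is $O(d^22^{-d})\le d^32^{-d}$, which proves (ii).

For (i), let $\mu$ maximize $P_d(X,\mu)$. Then $P_d\ge c_d$, so the core above exists. By \eqref{eq:lagrange}, every column in the support of $\mu$ is affine on it. By Lemma~\ref{lem:indep}, a surjective tuple of such columns has linearly independent linear parts, and this has probability at most $c_d$.
\end{proof}

\section{The Case \texorpdfstring{$k<2^{d+1}$}{k < 2\textasciicircum (d+1)}}\label{sec:upper}

\subsection{Admissible distributions}
Two points that most columns separate are unlikely to end up in the same fiber. For large $d$, this restricts the distributions that can occur on a typical small fiber.

\begin{defn}
A distribution $\tau$ on the columns on a set $A$ is \emph{admissible} if $\tau\{g:g(x)\ne g(y)\}\le\frac12$ for all $x,y\in A$.
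\end{defn}

\begin{lem}\label{lem:admissible}
For every real $b\ge1$ and integer $j\ge1$, there is a set $A$ with $|A|\le b2^j$ and an admissible $\tau$ such that $\gamma_\infty(b)\le P_j(A,\tau)$.
\end{lem}

\begin{proof}
Let $m=\lfloor b2^j\rfloor$ and $0<\eta<\frac12$. Let $p_\eta$ be the maximum of $P_j(A,\tau)$ over all $(A,\tau)$ such that $|A|\le m$ and any two points are separated with probability at most $\frac12+\eta$.

Take $d$ large, $|X|=\lfloor b2^d\rfloor$, and any $\mu$. Call a pair of points \emph{far} if a sample from $\mu$ separates them with probability more than $\frac12+\eta$. Reveal the first $d-j$ columns. The expected number of far pairs that lie in a common fiber is at most $|X|^2(\frac12-\eta)^{d-j}=o(2^d)$. On the other hand, the number of fibers with at most $m$ elements is always at least
\[
2^{d-j}\Bigl(1-\frac{b2^j}{m+1}\Bigr)=\Omega(2^d).
\]
So with probability $1-o(1)$, some fiber has at most $m$ elements and contains no far pair. Hence $P_d(X,\mu)\le p_\eta+o(1)$, uniformly in $\mu$, and $\gamma_\infty(b)\le p_\eta$. The lemma follows by compactness as $\eta\to0$.
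\end{proof}

\subsection{A quadratic potential}
Admissibility forces the sizes of the two fibers of a random column to differ substantially in mean square, by the calculation behind Plotkin's bound \cite{Pl}. We measure the resulting loss with a quadratic function of the number of points.

\begin{lem}\label{lem:potential}
Let $a\in\{3,4\}$, and put $\kappa_3=\frac12$ and $\kappa_4=\frac34$. Let $j\ge1$ and $N=a2^{j-1}$. If $|A|=N-t$ with $t\ge1$ and $\tau$ is admissible, then
\[
P_j(A,\tau)\le\kappa_a\prod_{i=1}^{j-1}\Bigl(1-\frac1{a2^i}\Bigr)\cdot\Bigl(1-\frac{t(t-1)}{N(N-1)}\Bigr).
\]
\end{lem}

\begin{proof}
We use induction on $j$. The right side is nonnegative, so we may assume $|A|\ge2$. Let $j=1$. If $|A|=2$, then $P_1\le\frac12$, while the right side is $\frac12$ or $\frac58$. If $|A|=3$, then $a=4$ and the right side is $\frac34$. A nonconstant column separates two of the three pairs, so $2P_1\le\frac32$, as needed.

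Now let $j\ge2$. For the first column $g$, put $I=|\sum_{x\in A}(-1)^{g(x)}|$. Admissibility says that $\E(-1)^{g(x)+g(y)}\ge0$ for all $x$ and $y$, so $\E I^2\ge|A|=N-t$. Since $I\le|A|$, it follows that $\E I\ge1$. The smaller fiber of $g$ has $N/2-t'$ elements, where $t'=(t+I)/2$ is a positive integer, and the restriction of $\tau$ to this fiber is admissible. We have
\[
4\,\E[t'(t'-1)]=t^2-2t+2(t-1)\E I+\E I^2\ge t(t-1)+N-2.
\]
Therefore
\begin{align*}
\E\Bigl[1-\frac{t'(t'-1)}{\frac N2(\frac N2-1)}\Bigr]&\le1-\frac1N-\frac{t(t-1)}{N(N-2)}\\
&=\Bigl(1-\frac1N\Bigr)\Bigl(1-\frac{t(t-1)}{(N-1)(N-2)}\Bigr)
\le\Bigl(1-\frac1N\Bigr)\Bigl(1-\frac{t(t-1)}{N(N-1)}\Bigr).
\end{align*}
Applying the induction hypothesis to the smaller fiber and averaging over $g$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $a\in\{3,4\}$ and $1\le b<a/2$. The set $A$ given by Lemma~\ref{lem:admissible} has $N-t$ elements, where $N=a2^{j-1}$ and $t\ge(1-2b/a)N>0$. Applying Lemma~\ref{lem:potential} and letting $j\to\infty$, we get
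\[
\gamma_\infty(b)\le\kappa_a\prod_{i=1}^\infty\Bigl(1-\frac1{a2^i}\Bigr)\cdot\Bigl(1-\Bigl(1-\frac{2b}a\Bigr)^2\Bigr).
\]
For $a=4$, the right side is $2c(1-(1-b/2)^2)=\frac12b(4-b)c$. For $a=3$, drop the last factor. The first seven terms of the infinite product already multiply to less than $0.704$.
\end{proof}

\section{Concluding Remarks}\label{sec:final}

\subsection{Small \texorpdfstring{$d$}{d}}
Alongside Conjecture~\ref{conj}, the authors of \cite{ASZ} suggested a version for each fixed $d>2$. It includes the assertion that $c(k,d)=c_d$ whenever $2^d\le k<\frac322^d$. Proposition~\ref{prop:main} verifies this for $k\le(1+\eps)2^d$, but the full assertion is false. The counterexample comes from the Hadamard matrix of order $12$, a classical source of a covering array of strength three (see \cite{Sl}).

\begin{prop}
$c(11,3)\ge\frac{60}{121}>\frac{24}{49}=c_3$.
\end{prop}

\begin{proof}
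Normalize a Hadamard matrix of order $12$ so that one column is all ones. Let $x$, $y$, $z$ be three of the other eleven columns, and let $J=\sum_ix_iy_iz_i$. By orthogonality, a pattern $(s_1,s_2,s_3)\in\{\pm1\}^3$ occurs in $(12+s_1s_2s_3J)/8$ rows, so $|J|$ is $4$ or $12$. If $|J|=12$, then $z=\pm xy$. Any further column would then sum to zero on each of the four sets of three rows on which $(x,y)$ is constant, which is impossible. So four patterns occur once and four occur twice, and the triple still shows all eight patterns after the deletion of any one of eight rows. By averaging, some row can be deleted so that at least two thirds of the triples still show all patterns. The uniform distribution on the eleven shortened columns then has $P_3\ge\frac23\cdot\frac{11\cdot10\cdot9}{11^3}=\frac{60}{121}$.
\end{proof}

\subsection{Large \texorpdfstring{$k$}{k}}
It is shown in \cite{ASZ} that $1-\gamma_\infty(b)=\beta_\infty^{-(1+o(1))b}$ as $b\to\infty$, for a constant $\beta_\infty\le16$. The argument of Lemma~\ref{lem:admissible} improves this bound.

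\begin{prop}
For all $b\ge1$ we have $1-\gamma_\infty(b)\ge2^{1-\lfloor2b\rfloor}$. In particular, $\beta_\infty\le4$.
\end{prop}

\begin{proof}
Let $m=\lfloor2b\rfloor$, $|X|=\lfloor b2^d\rfloor$, and $0<\eta<1$. For $2\le s\le m$, call a set of $s$ points \emph{far} if a sample from $\mu$ is constant on it with probability less than $(1-\eta)2^{1-s}$. After $d-1$ columns are revealed, the expected number of far sets of size $s$ that lie in a common fiber is at most $|X|^s((1-\eta)2^{1-s})^{d-1}=o(2^d)$. There are always $\Omega(2^d)$ fibers with at most $m$ elements, so with probability $1-o(1)$ one of them is not far. The last column is constant on that fiber with probability at least $(1-\eta)2^{1-m}$. Now let $d\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The rest of the conjecture}
Conjecture~\ref{conj} remains open for $1+\eps<b<2$. The most natural next case is $b<\frac32$, where we know only that $0.288<\gamma_\infty(b)<0.352$. In our proof, $\eps$ is tiny because the induction starts from Lemma~\ref{lem:unique} and must stay in the case $|X|=2^d$ until \eqref{eq:slack} holds. It would be interesting to find a starting point that allows extra rows from the outset.

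\end{document}
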